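# A short proof of the degree law for preferential attachment with edge-steps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alves, Ribeiro and Sanchis studied preferential attachment in which step $t$ creates a vertex with probability $f(t)$, where $f$ decreases to zero and is regularly varying of index $-\gamma$. They showed that the empirical degree distribution tends to a power law of exponent $2-\gamma$ if $\gamma<1$, and tends pointwise to zero if $\gamma\ge1$. We derive both regimes, with error bounds, from two elementary lemmas that hold for every $f$. Our concentration bound is stronger than the original and does not depend on the degree. The original error bound for the expected degree counts is false for some $f$, such as $f(t)=t^{-1/4}$. Ours implies it for every $f$ for which it is true.

## 1. Introduction

### The model

Let $f_1=1$ and $f_2,f_3,\ldots\in[0,1]$. The multigraph $G_1$ is a single vertex, labelled $1$, with a loop. Write $D_t(v)$ for the degree of $v$ in $G_t$, with $D_t(v)=0$ if $G_t$ has no vertex labelled $v$. Given $G_t$, form $G_{t+1}$ by adding one edge whose two endpoints are chosen **independently**:

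- The first endpoint is $v$ with probability $D_t(v)/(2t)$.
- With probability $f_{t+1}$, the second endpoint is a new vertex, labelled $t+1$. Otherwise it is chosen by the same rule as the first.

This is the model of [1], indexed as in the computations there.

Let $V_t$ be the number of vertices of $G_t$ and $N_t(d)$ the number of vertices of degree $d$. Put
$$
\hat P_t(d)=\frac{N_t(d)}{V_t},\qquad F(t)=\mathbb EV_t=\sum_{s\le t}f_s .
$$

The main hypothesis is the following.

**(RV)** For $t\ge2$ we have $f_t=f(t)$, where $f:[1,\infty)\to(0,1]$ is nonincreasing, tends to $0$, and has the form $f(x)=x^{-\gamma}\ell(x)$ with $\gamma\ge0$ and $\ell$ slowly varying.

For $\gamma<1$ and $d\ge 1$, define the Yule–Simon law
$$
p_\gamma(d)=\frac{(1-\gamma)\Gamma(2-\gamma)\Gamma(d)}{\Gamma(d+2-\gamma)}
=(1-\gamma)\int_0^1u^{1-\gamma}(1-u)^{d-1}\,du .
$$
It sums to $1$ and is asymptotic to a constant times $d^{-(2-\gamma)}$. As in [1], we also set
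$$
H(t)=\int_0^1\Big|\frac{\ell(ut)}{\ell(t)}-1\Big|u^{-\gamma}\,du
=\int_0^1\Big|\frac{f(ut)}{f(t)}-u^{-\gamma}\Big|\,du .
$$
Here $\ell$ is extended to $(0,1)$ as any bounded positive measurable function, and $f(x)=x^{-\gamma}\ell(x)$ there. The choice of extension changes $tf(t)H(t)$ by $O(1)$. All implied constants depend only on $f$.

**Theorem.**

**(a)** *Assume (RV) with $\gamma<1$. Then*
$$
\sup_{d\ge1}\big|\mathbb EN_t(d)-p_\gamma(d)F(t)\big|=O(\Delta(t)),
\qquad\text{where}\quad \Delta(t)=tf(t)H(t)+\sum_{s\le t}f_s^2 .
$$
*Moreover, $\Delta(t)=o(F(t))$.*

**(b)** *For every sequence $(f_t)$, all $t,d\ge1$ and all $A>0$,*
$$
\mathbb P\left(\Big|\hat P_t(d)-\frac{\mathbb EN_t(d)}{F(t)}\Big|>\frac{6A}{\sqrt{F(t)}}\right)\le 6e^{-A^2}.
$$

**(c)** *Assume (RV). Almost surely, for every $d\ge1$,*
$$
\lim_{t\to\infty}\hat P_t(d)=\begin{cases}p_\gamma(d)&\text{if }\gamma<1,\\ 0&\text{if }\gamma\ge1.\end{cases}
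$$

### Previous results

For constant $f$, the power law is due to Cooper and Frieze [7]; see also Chung and Lu [6]. Under (RV), the best results and the only proof I know are those of Alves, Ribeiro and Sanchis [1]. All references to their statements are to the arXiv version.

- Their Theorem 1 states (a), for $d\le t$, with a different error term.
- Their Theorem 2 is (b) with deviation $10dA/\sqrt{(1-\gamma)F(t)}$ and failure probability $3e^{-A^2/3}$. It assumes (RV), $\gamma<1$ and an upper bound on $A$.
- Their Theorem 3 is (c) for $\gamma\ge1$. They state (c) for $\gamma<1$ as a consequence of their other results.

There is also work on models that add one edge-end, or one ball, at a time. Bloem-Reddy and Orbanz [5] treat prescribed vertex arrival times. Bertoin [3] obtains the Yule–Simon limit for Simon's urn when the number of innovations is regularly varying.

### What is new

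The main contribution is the proof. In [1] there are three separate arguments:

1. The means are estimated by comparing two operators on a truncation of $p_\gamma$.
2. Concentration uses a Doob martingale, a coupled copy of the process, a quadratic variation bound, a stopping time and Freedman's inequality.
3. The case $\gamma\ge1$ uses an induction on $d$, decorrelation estimates for pairs of degree trajectories, and a variance bound.

We replace these by two short inductions on $t$, neither of which assumes anything about $(f_t)$. Lemma 1 approximates the mean number of vertices of degree greater than $d$ by a mixture of geometric tails. Lemma 2 shows that this number obeys the Chernoff bound for a sum of independent indicators. Regular variation is needed only to evaluate explicit sums.

The conclusions also improve. Part (b) contains [1, Theorem 2], because $\min(1,6e^{-A^2})\le 6^{1/3}e^{-A^2/3}$. It removes the factor $d$ and all restrictions on $f$ and $A$. Part (a) corrects [1, Theorem 1] and implies it whenever it is true. This comparison is proved in Section 4, which is not needed for the Theorem.

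Several ingredients are known. Mixtures of geometric laws go back to Yule [13], and the resulting law was derived for an urn by Simon [12]. Peköz, Röllin and Ross [11] give a geometric approximation for degrees in ordinary preferential attachment. Comparing recurrences in the supremum norm is standard [9, Chapter 8] and is used in [1], as is the subsequence argument in our proof of (c). The first step of Lemma 2 is a case of the negative association of balls in bins [8, 10]. For a recent use of negative association for subtree sizes in recursive trees, see [2].

## 2. Two lemmas

In this section $(f_t)$ is arbitrary. For $d\ge0$, let
$$
Q_t(d)=\#\{v:D_t(v)>d\}.
$$
Then $V_t=Q_t(0)$ and $N_t(d)=Q_t(d-1)-Q_t(d)$, and $Q_t(d)$ is nondecreasing in $t$.

A vertex born at time $s$ should have, at time $t$, a roughly geometric degree with parameter $s/t$. Accordingly, with $0^0=1$, define
$$
Y_t(d)=\sum_{s\le t}f_s\Big(1-\frac st\Big)^d,
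\qquad
R(t)=1+\sum_{s<t}F(s)\Big(\frac{f_{s+1}}{s}+\frac2{s^2}\Big).
$$

**Lemma 1.** *For all $t\ge1$ and $d\ge0$, we have $|\mathbb EQ_t(d)-Y_t(d)|\le R(t)$.*

*Proof.* Write $q_t(d)=\mathbb EQ_t(d)$. If $d=0$, both $q_t(d)$ and $Y_t(d)$ equal $F(t)$. If $d\ge t$, both lie in $[0,1]$: the total degree is $2t$, so $Q_t(d)\le1$, while $Y_t(d)\le\sum_{s\ge1}e^{-s}<1$. This settles $t=1$. In the induction step from $t$ to $t+1$, it leaves only $1\le d\le t$.

Put $\phi=f_{t+1}$. In this step, a vertex of degree $k$ receives both endpoints with probability $b_k$ and at least one with probability $a_k$, where
$$
b_k=(1-\phi)\frac{k^2}{4t^2},\qquad a_k=\Big(1-\frac\phi2\Big)\frac kt-b_k .
$$
Counting the vertices whose degree first exceeds $d$ in this step gives $q_{t+1}(d)=Tq_t(d)$, where
$$
Th(d)=h(d)+a_d\,[h(d-1)-h(d)]+b_{d-1}\,[h(d-2)-h(d-1)].
$$
When $d=1$, terms with the factor $b_0=0$ are omitted. Since $0\le b_{d-1}\le b_d\le a_d\le1$, the number $Th(d)$ is a convex combination of values of $h$. The induction hypothesis therefore gives
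$$
|q_{t+1}(d)-TY_t(d)|\le R(t). \tag{1}
$$

It remains to compare $TY_t$ with $Y_{t+1}$, which we do term by term. Fix $s\le t$, and put $u=s/t$, $z=1-u$ and $h(k)=z^k$. The binomial probabilities $\beta_j=\binom dj u^jz^{d-j}$ sum to $1$. Hence
$$
\Big(1-\frac s{t+1}\Big)^d=\Big(z+\frac u{t+1}\Big)^d=\sum_{j=0}^d\frac{\beta_j}{(t+1)^j}
$$
differs from $\beta_0+\beta_1/t$ by at most $t^{-2}$. On the other hand,
$$
\begin{aligned}
Th(d)&=z^d+a_d\,uz^{d-1}+b_{d-1}\,uz^{d-2}\\
&=\beta_0+\Big(1-\frac\phi2\Big)\frac{\beta_1}t-(b_d-b_{d-1})\,uz^{d-1}+b_{d-1}\,u^2z^{d-2},
\end{aligned}
$$
where we used $z+u=1$. We have $0\le b_d-b_{d-1}\le d/t^2$ and $b_{d-1}\le\binom d2/t^2$. So the last two terms have total absolute value at most $(\beta_1+\beta_2)/t^2\le t^{-2}$. Thus
$$
\Big|Th(d)-\Big(1-\frac s{t+1}\Big)^d\Big|\le\frac\phi t+\frac2{t^2}.
$$

Multiply by $f_s$ and sum over $s\le t$. The term $s=t+1$ of $Y_{t+1}(d)$ is zero, so we obtain $|TY_t(d)-Y_{t+1}(d)|\le R(t+1)-R(t)$. Together with (1), this completes the induction. ∎

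**Lemma 2.** *Let $g_1,\dots,g_t:\{0,1,2,\dots\}\to(0,\infty)$ be all nondecreasing or all nonincreasing. Then*
$$
\mathbb E\prod_{v\le t}g_v(D_t(v))\le\prod_{v\le t}\mathbb E\,g_v(D_t(v)). \tag{2}
$$
*Consequently, for $d\ge0$ and $0<\varepsilon\le2$,*
$$
\mathbb P\big(|Q_t(d)-\mathbb EQ_t(d)|\ge\varepsilon F(t)\big)\le2e^{-\varepsilon^2F(t)/4}. \tag{3}
$$

*Proof.* Let $I_v$ be the indicators of finitely many disjoint events. Let $h_v:\{0,1\}\to(0,\infty)$ all be monotone in the same direction. Then
$$
\mathbb E\prod_v h_v(I_v)\le\prod_v\mathbb E\,h_v(I_v). \tag{4}
$$
Indeed, scale so that $h_v(0)=1$, and put $x_v=\mathbb Eh_v(I_v)-1$. Then (4) reads $1+\sum x_v\le\prod(1+x_v)$. This is Bernoulli's inequality for numbers $x_v>-1$ of the same sign.

We prove (2) by induction, the case $t=1$ being trivial. Condition on $G_t$. Let $I_v$ and $J_v$ indicate that $v$ is, respectively, the first and the second endpoint of the next edge. Then $D_{t+1}(v)=D_t(v)+I_v+J_v$, and the families $(I_v)$ and $(J_v)$ are independent.

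Apply (4) to $(I_v)$ with $(J_v)$ fixed. Each resulting factor is a function of $J_v$, monotone in the original direction, so we can apply (4) again to $(J_v)$. This gives
$$
\mathbb E\Big[\prod_{v\le t+1}g_v(D_{t+1}(v))\,\Big|\,G_t\Big]
\le\prod_{v\le t+1}\mathbb E\big[g_v(D_{t+1}(v))\,\big|\,G_t\big].
$$
On the right, the factor $v=t+1$ is a constant. For $v\le t$ the factor is $\tilde g_v(D_t(v))$, where
$$
\tilde g_v(k)=\mathbb E\,g_v\Big(k+\mathbf 1\{2tU\le k\}+\mathbf 1\{2tU'\le(1-f_{t+1})k\}\Big)
$$
and $U,U'$ are independent and uniform on $(0,1)$. The argument of $g_v$ increases with $k$, so $\tilde g_v$ is monotone in the same direction as $g_v$. Take expectations and apply the induction hypothesis to $(\tilde g_v)$. Since $\mathbb E\tilde g_v(D_t(v))=\mathbb Eg_v(D_{t+1}(v))$, this proves (2).

For (3), write $Q=Q_t(d)$ and take $g_v(k)=e^{\theta\mathbf 1\{k>d\}}$ with $\theta\in\mathbb R$. By (2),
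$$
\mathbb Ee^{\theta Q}\le\prod_{v\le t}\big(1+(e^\theta-1)\,\mathbb P(D_t(v)>d)\big)\le e^{(e^\theta-1)\mathbb EQ}.
$$
For $|\theta|\le1$ we have $e^\theta-1-\theta\le\theta^2$. Since $\mathbb EQ\le F(t)$, it follows that $\mathbb Ee^{\theta(Q-\mathbb EQ)}\le e^{\theta^2F(t)}$. Markov's inequality with $\theta=\pm\varepsilon/2$ gives (3). ∎

## 3. Proof of the Theorem

We use two textbook facts about a function $f$ as in (RV). The first is $f(t)=t^{-\gamma+o(1)}$ [4, Proposition 1.3.6]. The second is Karamata's theorem [4, Propositions 1.5.8 and 1.5.9a]:
$$
\frac{tf(t)}{\int_1^tf(x)\,dx}\longrightarrow1-\gamma\qquad(0\le\gamma\le1). \tag{5}
$$
Note also that $F(t)=\int_1^tf(x)\,dx+O(1)$, by monotonicity.

**Proof of (a).** On $[1,t]$, the function $x\mapsto f(x)(1-x/t)^d$ is nonincreasing with values in $[0,1]$. Compare the sum $Y_t(d)$ with the integral and substitute $x=ut$. Uniformly in $d\ge0$,
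$$
\begin{aligned}
Y_t(d)&=t\int_0^1f(ut)(1-u)^d\,du+O(1)\\
&=tf(t)\int_0^1u^{-\gamma}(1-u)^d\,du+O\big(1+tf(t)H(t)\big).
\end{aligned}
$$
The case $d=0$ says that $tf(t)=(1-\gamma)F(t)$ up to an error of the same order. Hence, uniformly in $d$,
$$
Y_t(d)=r(d)F(t)+O\big(1+tf(t)H(t)\big),
\qquad r(d)=(1-\gamma)\int_0^1u^{-\gamma}(1-u)^d\,du. \tag{6}
$$

By (5), $F(s)=O(sf(s))$. Using $f(s)/s\le f(s)^2+s^{-2}$ and $f_1=1$, we get $R(t)=O(\sum_{s\le t}f_s^2)$. Lemma 1 and (6) now give
$$
\sup_{d\ge0}|\mathbb EQ_t(d)-r(d)F(t)|=O(\Delta(t)). \tag{7}
$$
Since $r(d-1)-r(d)=p_\gamma(d)$, the bound in (a) follows.

It remains to check that $\Delta(t)=o(F(t))$. The nonnegative functions $u\mapsto f(ut)/f(t)$ converge pointwise to $u^{-\gamma}$. By (5), their integrals over $(0,1)$ converge to $\int_0^1u^{-\gamma}du$. Scheffé's lemma gives $H(t)\to0$, and so $tf(t)H(t)=o(F(t))$. Finally, $\sum_{s\le t}f_s^2=o(F(t))$ because $f_s\to0$ and $F(t)\to\infty$. ∎

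**Proof of (b).** We may assume $A\le\sqrt{F(t)}$, since otherwise the event is empty. As $N_t(d)\le V_t$,
$$
\Big|\frac{N_t(d)}{V_t}-\frac{\mathbb EN_t(d)}{F(t)}\Big|
\le\frac{|V_t-F(t)|+|N_t(d)-\mathbb EN_t(d)|}{F(t)}.
$$
Apply (3) with $\varepsilon=2A/\sqrt{F(t)}$ to $Q_t(0)$, $Q_t(d-1)$ and $Q_t(d)$. Outside an event of probability at most $6e^{-A^2}$, the right side is at most $3\varepsilon$. ∎

**Proof of (c).** *Suppose first that $F$ is bounded.* Then $\gamma\ge1$, and almost surely only finitely many vertices are born. Given $G_t$, each of its vertices is the next first endpoint with probability at least $1/(2t)$. Since $\prod_{t\ge m}(1-1/(2t))=0$ for every $m$, almost surely the degree of every vertex tends to infinity. Thus $N_t(d)=0$ for all large $t$.

*Suppose now that $F(t)\to\infty$.* Then $\gamma\le1$. When $\gamma=1$, define $r(d)=1$ for all $d$. We claim that for each $d\ge 0$,
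$$
\mathbb EQ_t(d)/F(t)\longrightarrow r(d). \tag{8}
$$
For $\gamma<1$, this follows from (7). For $\gamma=1$, we have $f(t)=t^{-1+o(1)}$ and $F(t)=t^{o(1)}$, so $R$ is bounded. Moreover, by $1-(1-u)^d\le du$ and (5),
$$
0\le1-\frac{Y_t(d)}{F(t)}\le\frac dt\sum_{s\le t}\frac{sf_s}{F(s)}\longrightarrow0 .
$$
So (8) follows from Lemma 1.

Let $t_k$ be the first $t$ with $F(t)\ge k$, so that $k\le F(t_k)<k+1$. By (3), (8) and the Borel–Cantelli lemma, $Q_{t_k}(d)/k\to r(d)$ almost surely. For $t_k\le t<t_{k+1}$, monotonicity gives
$$
\frac{Q_{t_k}(d)}{k+1}\le\frac{Q_t(d)}{F(t)}\le\frac{Q_{t_{k+1}}(d)}{k}.
$$
Hence $Q_t(d)/F(t)\to r(d)$ almost surely. Since $r(0)=1$,
$$
\hat P_t(d)=\frac{Q_t(d-1)-Q_t(d)}{Q_t(0)}\longrightarrow r(d-1)-r(d).
$$
This limit is $p_\gamma(d)$ if $\gamma<1$ and $0$ if $\gamma=1$. ∎

## 4. Comparison with the original error term

Assume (RV) with $\gamma<1$. Theorem 1 of [1] asserts that, uniformly in $t$ and $\alpha\in(0,1)$,
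$$
\sup_{d\le t}|\mathbb EN_t(d)-p_\gamma(d)F(t)|=O(\mathrm{err}_t(\alpha)), \tag{9}
$$
where, in our notation,
$$
\mathrm{err}_t(\alpha)=1+\log t+t^\alpha f(t^\alpha)+\frac{tf(t)}{t^\alpha f(t^\alpha)}+tf(t)\sup_{s\ge t^\alpha}H(s).
$$

This omits a term of order $tf(t)^2$. In the proof in [1], a remainder $O(f(t)/t)$ is multiplied by $F(t-1)$ but is still recorded as $o(1/t)$. The next proposition determines exactly when (9) holds, and shows that part (a) then implies it.

**Proposition.** *The following are equivalent, with all bounds uniform in $t$ and $\alpha$.*

1. *The bound (9) holds.*
2. $tf(t)^2=O(\mathrm{err}_t(\alpha))$.
3. $\Delta(t)=O(\mathrm{err}_t(\alpha))$.

*They hold whenever $1/3<\gamma<1$. They fail for $f(t)=t^{-\gamma}$ with $0<\gamma<1/3$.*

*Proof.* By the inequality of arithmetic and geometric means,
$$
\mathrm{err}_t(\alpha)\ge1+2\sqrt{tf(t)}+tf(t)H(t). \tag{10}
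$$
If $\gamma<1/2$, then (5) applied to $f^2$ gives $\sum_{s\le t}f_s^2=O(tf(t)^2)$. If $\gamma\ge1/2$, this sum is $t^{o(1)}=O(\sqrt{tf(t)})$. So condition 2 implies condition 3. By part (a), condition 3 implies condition 1.

To show that condition 1 implies condition 2, let $n_t=\mathbb EN_t(1)$. Then
$$
n_{t+1}=\Big(1-\frac1{2t}\Big)\Big(1-\frac{1-f_{t+1}}{2t}\Big)n_t+f_{t+1},
$$
and therefore
$$
tn_{t+1}\ge(t-1)n_t+tf_{t+1}+\tfrac12f_{t+1}n_t .
$$
Summing these inequalities, and using $F(t)\le t$ and the monotonicity of $f$, we get
$$
n_t\ge\frac1t\sum_{s\le t}sf_s-1+\frac{f(t)}{2t}\sum_{s<t}n_s .
$$
The first term on the right is $Y_t(0)-Y_t(1)$, which (6) evaluates. For the last term, part (a) gives $n_s\sim p_\gamma(1)F(s)$, and $F(s)\ge sf(t)$ for $s\le t$. Keeping only $t/2\le s<t$, we find constants $c,C>0$ such that, for large $t$,
$$
n_t-p_\gamma(1)F(t)\ge c\,tf(t)^2-C\big(1+tf(t)H(t)\big). \tag{11}
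$$
By (10) and (11), condition 1 implies condition 2.

If $\gamma>1/3$, then $tf(t)^2=O(\sqrt{tf(t)})$, so condition 2 holds by (10). If $f(t)=t^{-\gamma}$, we may take $\ell\equiv1$. Then $H=0$ and $\mathrm{err}_t(1/2)=O(t^{(1-\gamma)/2})$, while $tf(t)^2=t^{1-2\gamma}$. So condition 2 fails when $\gamma<1/3$. ∎

In particular, let $f(t)=t^{-\gamma}$. If $0<\gamma<1/2$, then (a) and (11) show that the error in (a) has exact order $t^{1-2\gamma}$. If $1/2<\gamma<1$, then (a) shows that it is bounded, whereas (9) gives only $O(t^{(1-\gamma)/2})$.
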